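\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{Segmented strings and integrable polygons in quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\Z{\mathbb Z}
\def\AdS{\mathrm{AdS}}
\def\Cl{\mathrm{Cl}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\dd{\mathrm d}
\def\PP{\mathcal P}
\def\U{\mathcal U}
\def\E{\mathcal E}
\def\g{\mathfrak g}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\varepsilon}

\begin{document}

\begin{abstract}
In this paper we prove that closed segmented strings in anti-de Sitter space of any dimension are Liouville integrable with respect to the pre-symplectic form of the Nambu--Goto action, and that almost every non-degenerate string moves quasi-periodically. Integrability is proved for periodic discrete Moutard nets in a central quadric of any dimension and signature, so it also holds for the discrete $O(N)$ sigma model and for isothermic nets in the light cone. Completeness of the integrals follows from the additivity of a $2$-form along isospectral pencils of matrices, and it requires no hypothesis on the spectral curve.
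\end{abstract}
\maketitle

\section{Introduction and Background}

A classical string in anti-de Sitter space $\AdS_d$ sweeps out a timelike extremal surface. Vegh \cite{V1} and Callebaut, Gubser, Samberg and Toldo \cite{CGST} found finite-dimensional families of exact motions, called \emph{segmented strings}, for which this surface is glued from totally geodesic quadrilaterals with null sides. They correspond to the piecewise linear strings of flat space. A closed segmented string is determined by a closed null polygon, and it evolves by a rational rule that moves one vertex at a time. Gubser \cite{G} wrote this rule in every dimension.

The authors of \cite{CGST} observed numerically that some closed strings in $\AdS_3$ move quasi-periodically. The authors of \cite{GPW} explained this for strings with dihedral symmetry, whose evolution reduces to the McMillan map, and they raised the problem of extending their approach to less symmetric motions \cite[\S 5]{GPW}. Vegh related the motion in $\AdS_3$ to a discrete-time Toda lattice \cite{V2}, computed its spectral curve \cite{V3}, and embedded it in a cluster integrable system \cite{V4}. His variables come from the local splitting of $SO(2,2)$ into two copies of $SL(2)$, and the strings that close form a proper subvariety on which the cluster Hamiltonians are no longer independent. To our knowledge, Liouville integrability has remained open for $d\ge 4$, and quasi-periodicity of a general closed string has not been proved even for $d=3$.

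The same evolution rule is familiar in discrete differential geometry, where it defines Moutard nets in a quadric \cite{BS}. In a sphere these nets discretize the $O(N)$ sigma model, and for $N=3$ they are the Gauss maps of discrete surfaces of constant negative curvature \cite{BP}. In the light cone they are discrete isothermic nets. Up to signs, the rule is Adler's recutting \cite{A} of an inscribed polygon. Complete integrability is known for two low-dimensional relatives, the recutting of plane polygons \cite{I} and the cross-ratio dynamics on the projective line \cite{AFIT}.

In this paper we treat all dimensions and signatures together. We will show that the evolution of closed polygons preserves a pre-symplectic form $\omega$, which for strings is the one defined by the action, and that it has $\frac12\operatorname{rank}\omega$ independent polynomial integrals in involution (Theorem \ref{liouville}). Counting these integrals directly is awkward, since the closing condition makes the spectral curve singular. We prove instead that \emph{every} level set is isotropic. This comes from a residue computation for a linear pencil of matrices.

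Finally, we will show that the level sets of non-degenerate strings are compact, and we will find the kernel of $\omega$. As a consequence, outside a nowhere dense semi-algebraic set, every non-degenerate closed segmented string moves quasi-periodically, for any $d$ and any number of segments (Theorem \ref{qp}). The same argument applies to polygons in spheres. We make no claim about the exceptional orbits.

\section{Polygons in quadrics and segmented strings}

Let $V$ be a real vector space of dimension $d+1\ge 3$ with a non-degenerate symmetric form $\la\,,\ra$. Let $\Cl$ be its Clifford algebra, with $v^2=\la v,v\ra$. We identify $\Cl$ with $\Lambda V$ as a vector space, so that $xy=\la x,y\ra+x\wedge y$, and we denote the scalar part by $\tr$. The trace of left multiplication on $\Cl$ is $2^{d+1}\tr$. Bivectors form the Lie algebra $\g=\mathfrak{so}(V)$. We let them act by $B\cdot v=\frac12(Bv-vB)$, and then
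\begin{equation}\label{cl}
(x\wedge y)\cdot v=\la y,v\ra x-\la x,v\ra y,\qquad \tr\bigl(B(u\wedge v)\bigr)=\la B\cdot u,v\ra .
\end{equation}

Fix $\kappa\in\RR$, an integer $n\ge3$, and $n$-periodic \emph{labels} $\ep_i=\pm1$ and $c_i\in\RR$. We denote by $\PP=\PP(\ep,c)$ the set of $n$-periodic sequences $(x_i)$ in $V$ that satisfy
\begin{equation}\label{constraints}
\la x_i,x_i\ra=\kappa,\qquad \la x_i,x_{i+1}\ra=c_i,\qquad x_i\wedge x_{i+1}\neq0,
\end{equation}
and are not contained in a $2$-dimensional subspace. A relation among the differentials of the $2n$ equations has the form $\nu_ix_i+\beta_ix_{i+1}+\beta_{i-1}x_{i-1}=0$ for all $i$. If one $\beta_i$ vanishes, then all coefficients vanish. If none does, then the polygon lies in a plane. Hence $\PP$, when non-empty, is a real analytic manifold of dimension $n(d-1)$. It carries the forms
\[
\Theta=\sum_{i=1}^n\ep_i\la x_i,\dd x_{i+1}\ra,\qquad \omega=\dd\Theta,\qquad
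\omega(\alpha,\xi)=\sum_{i=1}^n\ep_i\bigl(\la\alpha_i,\xi_{i+1}\ra-\la\xi_i,\alpha_{i+1}\ra\bigr).
\]
We write $K$ for the kernel of $\omega$. A function $f$ is \emph{Hamiltonian} if $\dd f=\omega(\cdot,X_f)$ for some vector field $X_f$. Two Hamiltonian functions are \emph{in involution} if $\omega(X_f,X_g)=0$.

Assume $\ep_{i-1}=-\ep_i$, and put $a=x_{i-1}$, $x=x_i$, $b=x_{i+1}$ and $v=a+b$. If $\la v,v\ra\ne0$, the isometry
\[
\rho(u)=v^{-1}uv=-u+2\frac{\la u,v\ra}{\la v,v\ra}v
\]
exchanges $a$ and $b$. The \emph{flip} at $i$ replaces $x$ by
\begin{equation}\label{flip}
x'=\rho(x)=-x+\gamma v,\qquad \gamma=\frac{2(c_{i-1}+c_i)}{\la v,v\ra},
\end{equation}
and exchanges the labels $(\ep_{i-1},c_{i-1})$ and $(\ep_i,c_i)$. It is an involution, it preserves \eqref{constraints} and the span of the vertices, and it commutes with $O(V)$.

An \emph{evolution map} is a composition of flips and cyclic shifts of the index that restores the labels. For example, if the labels alternate, one time step consists of flipping every second vertex and shifting the index by one. Equation \eqref{flip} is the discrete Moutard equation, and $\PP$ is its space of periodic Cauchy data on a staircase in $\Z^2$.

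\begin{proposition}\label{invariance}
Flips preserve $\omega$.
\end{proposition}
\begin{proof}
Since $\la a,x\ra$ is constant, the two terms of $\Theta$ that contain $x$ add up to $\ep_i\la x,\dd v\ra$. After the flip they add up to $-\ep_i\la x',\dd v\ra$. The difference is $-\ep_i\gamma\la v,\dd v\ra=-\ep_i(c_{i-1}+c_i)\,\dd\log|\la v,v\ra|$, which is closed.
\end{proof}

We now describe strings. Let $V=\RR^2\oplus\RR^{d-1}$, with the form positive on the first summand and negative on the second, and let $\AdS_d=\{\la x,x\ra=1\}$. We work on this hyperboloid, so global time is taken modulo $2\pi$. Its tangent spaces are Lorentzian, and so two null tangent vectors at a point are orthogonal only if they are proportional. If $\la x,y\ra=1$, then $p=y-x$ is null and orthogonal to $x$ and $y$, and the segment from $x$ to $y$ is a null geodesic. Parallel transport along it is
\begin{equation}\label{transport}
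w\mapsto w-\tfrac12\la w,y\ra(x+y).
\end{equation}

Let $e_1,e_2$ be the standard basis of $\RR^2$, and let $E(S)$ be the coefficient of $e_1\wedge e_2$ in a bivector $S$. A \emph{closed segmented string} is a periodic sequence in $\AdS_d$ with all $c_i=1$, with both signs present among the $\ep_i$, and with
\[
E(S_i)>0,\qquad S_i=\ep_i\,x_i\wedge x_{i+1}.
\]
Thus an edge points to the future if $\ep_i=1$ and to the past if $\ep_i=-1$. The string is \emph{non-degenerate} if no edge becomes proportional to the next edge of the same sign when it is transported along the edges between them. This says that every kink of the string is an actual corner. A string contained in a plane lies on one null geodesic and is degenerate. Hence non-degenerate strings form an open subset of $\PP$.

For strings, $\Theta$ is the canonical $1$-form of the action, up to a constant factor. Indeed, that form is $\oint\la\star\dd X,\delta X\ra$. Along the $i$th edge we have $X=x_i+sp$ and, with a suitable orientation, $\star\dd X=\ep_i\dd X$. The edge therefore contributes $\ep_i\la p,\delta x_i\ra=-\ep_i\la x_i,\delta x_{i+1}\ra$.

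We will use the pairing $(S,S')=-\tr(SS')$ on bivectors, that is, $(x\wedge y,u\wedge v)=\la x,u\ra\la y,v\ra-\la x,v\ra\la y,u\ra$.

\begin{lemma}\label{positive}
For a segmented string, $(S_i,S_j)\ge0$ for all $i,j$, and the coefficients of $S_i$ are bounded by a constant times $E(S_i)$. Every flip of a segmented string is defined and is again a segmented string.
\end{lemma}
\begin{proof}
A positive semi-definite plane in $V$ is the graph of a map $\varphi:\RR^2\to\RR^{d-1}$ of norm at most $1$. A bivector spanning it equals $S=E(S)(e_1+\varphi e_1)\wedge(e_2+\varphi e_2)$. This applies to $S_i$ and gives the bound. For two such bivectors,
\[
(S,S')=E(S)E(S')\det(1-\varphi^T\varphi').
\]
The determinant is non-negative, and it is positive if one of the planes is positive definite.

At a flip, $\la a,b\ra-1=(S_{i-1},S_i)\ge0$, and so $\la v,v\ra\ge4$. The new bivectors are $-\rho S_i$ and $-\rho S_{i-1}$. Let $S$ span a positive definite plane containing $v$, with $E(S)>0$. Then $\rho S=-S$, so $(-\rho S_j,S)=(S_j,S)>0$. It follows that $E(-\rho S_j)>0$.
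\end{proof}

\section{A Lax operator and its commuting Hamiltonians}

We return to general $V$, $\kappa$ and $c$. Lax representations with values in a Clifford algebra are standard for nets of this kind. We use
\[
U_i=\ep_ix_{i+1}x_i,\qquad L_i(\lambda)=1+\lambda U_i,\qquad M_i(\lambda)=L_{i-1}L_{i-2}\cdots L_{i-n},
\]
and we define
\[
H_k(\lambda)=\tr M_i(\lambda)^k,\qquad J=\sum_{i=1}^n\ep_i\,x_i\wedge x_{i+1}=\sum_{i=1}^n\ep_ic_i-\sum_{i=1}^nU_i .
\]
The function $H_k(\lambda)$ is independent of $i$ and invariant under $O(V)$.

\begin{proposition}\label{conserved}
The flip at $i$ preserves $L_iL_{i-1}$. Hence it preserves $M_j$ for $j\not\equiv i$, all $H_k(\lambda)$, and $J$.
\end{proposition}
\begin{proof}
Before and after the flip the product equals, respectively,
\begin{equation}\label{product}
1+\lambda\ep_i(2c_i-xv)-\lambda^2\kappa\, ba\quad\text{and}\quad 1+\lambda\ep_i(2c_i-vx')-\lambda^2\kappa\, ba .
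\end{equation}
These agree because $vx'=xv$. The sum $\sum U_i$ is the coefficient of $\lambda$ in $M_j$.
\end{proof}

By \eqref{cl}, the vector field $(B\cdot x_i)$ defined by $B\in\g$ is Hamiltonian for $-\tr(BJ)$. Thus $J$ is the moment map. For strings its components are the energy, the angular momenta and the boost charges.

The Hamiltonian field of $H_k$ is obtained by letting a part of a power of the monodromy act on the vertices. Hamiltonian fields of the same shape appear for pre-symplectic forms on projective polygons in \cite{MB}. Fix $k\geq1$ and $\mu\in\RR$ with $\mu\ne0$ and $\kappa^2\mu^2\ne1$. Let $A_i$ be the bivector part of $M_i(\mu)^k$, and put
\begin{equation}\label{field}
\xi_i=A_i\cdot x_i .
\end{equation}

\begin{theorem}\label{commute}
The field \eqref{field} is tangent to $\PP$, it is preserved by flips, and
\begin{equation}\label{ham}
(1-\kappa^2\mu^2)\,\dd H_k(\mu)=k\mu\,\omega(\cdot,\xi).
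\end{equation}
The functions $H_k(\mu)$ are in involution with each other and with the components of $J$.
\end{theorem}
\begin{proof}
The square of $x_{i+1}\wedge x_i$ is a scalar. For small $\mu$, therefore, $L_i(\mu)$ is a scalar times the exponential of a multiple of $x_{i+1}\wedge x_i$. Conjugation by it preserves the grading of $\Lambda V$ and fixes $x_i\wedge x_{i+1}$. From $M_{i+1}L_i=L_iM_i$ we get
\begin{equation}\label{parallel}
A_{i+1}L_i(\mu)=L_i(\mu)A_i,\qquad \tr\bigl((A_{i+1}-A_i)(x_i\wedge x_{i+1})\bigr)=0.
\end{equation}
Both identities are polynomial in $\mu$, so they hold for all $\mu$. By \eqref{cl}, the second says that $\la\xi_i,x_{i+1}\ra+\la x_i,\xi_{i+1}\ra=0$. Since also $\la\xi_i,x_i\ra=0$, the field is tangent.

Next we prove \eqref{ham}. Let $\delta$ be the derivative along a tangent vector $\alpha$. On the $i$th edge write $x=x_i$, $y=x_{i+1}$, $t=\ep_i\mu$ and $L=1+tyx$, and put
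\[
u=Lx=x+\kappa ty,\qquad \tilde u=yL=y+\kappa tx,\qquad \tau=\la y,\delta x\ra=-\la x,\delta y\ra .
\]
Then $y\wedge\delta u=\tau-\delta u\,y$ and $x\wedge\delta\tilde u=\tau+x\,\delta\tilde u$. Also $u\tilde u=2c_i+2\kappa^2t-(1-\kappa^2t^2)yx$. From here
\[
t\bigl[(y\wedge\delta u)L-L(x\wedge\delta\tilde u)\bigr]=-t\,\delta(u\tilde u)=(1-\kappa^2\mu^2)\,\delta L .
\]
Let $T_i=L_{i-1}\cdots L_{i-kn+1}$, so that $T_iL_i=M_i^k$, $L_iT_i=M_{i+1}^k$ and $\delta H_k=k\sum_i\tr(T_i\delta L_i)$. Substituting, and using \eqref{cl}, we obtain
\[
(1-\kappa^2\mu^2)\,\delta H_k=k\mu\sum_i\ep_i\bigl(\la\xi_{i+1},\alpha_i+\kappa\ep_i\mu\alpha_{i+1}\ra-\la\xi_i,\alpha_{i+1}+\kappa\ep_i\mu\alpha_i\ra\bigr).
\]
The terms containing $\kappa$ on the right telescope, and \eqref{ham} follows.

Now let $\delta$ be the derivative along $\xi$. Put $C_i=x_iA_ix_i$, $\Delta A=A_{i+1}-A_i$ and $\Delta C=C_{i+1}-C_i$. The first identity in \eqref{parallel} gives, in turn,
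\[
A_{i+1}U_i-U_iA_i=-\frac{\Delta A}{\mu},\qquad \ep_i\,y(\Delta A)x=-\kappa\mu\Delta C,\qquad C_{i+1}U_i-U_iC_i=-\kappa^2\mu\Delta C .
\]
Therefore
\[
\delta U_i=\tfrac12(A_{i+1}U_i-U_iA_i)-\tfrac12\ep_i\,y(\Delta A)x=-\frac{\Delta A}{2\mu}+\frac{\kappa\mu}2\Delta C .
\]
This is the Lax equation
\begin{equation}\label{lax}
\delta L_i(\lambda)=W_{i+1}L_i(\lambda)-L_i(\lambda)W_i,\qquad W_i=\frac\lambda2\left(\frac{A_i}{\lambda-\mu}+\frac{\kappa\mu\, C_i}{1-\kappa^2\lambda\mu}\right).
\end{equation}
Hence $\delta M_i(\lambda)=[W_i,M_i(\lambda)]$, and $\xi$ preserves every $H_l(\lambda)$. Involution with $J$ follows from the $O(V)$-invariance of $H_k$.

Finally, consider the flip at $i$. We compare the push-forward of $\xi$ with the field \eqref{field} of the new polygon. By Proposition \ref{conserved} they agree at all vertices other than $x'$. By \eqref{lax} they induce the same variation of $L_iL_{i-1}$, and so, by \eqref{product}, of $vx'$. Since $v$ is invertible, they agree at $x'$ as well.
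\end{proof}

Since $H_k(\lambda)$ is a polynomial in $\lambda$, its coefficients are also Hamiltonian and in involution. We complete the family in the usual way \cite{GS}. Let $\hat J$ be the matrix of $v\mapsto J\cdot v$ in an orthogonal basis of $V$, let $\hat J_j$ be its upper left $j\times j$ block, and put
\[
G_j(t)=\det(t-\hat J_j),\qquad j=1,\dots,d+1 .
\]
At each point, the Hamiltonian field of a coefficient of $G_j$ is an infinitesimal rotation of the first $j$ coordinates that commutes with $\hat J_j$. It preserves $G_l$ for $l\le j$, and it preserves every $H_k$. Thus all coefficients of the $H_k$ and the $G_j$ are in involution.

\section{Isospectral pencils and Liouville integrability}

In this section we show that the family above is complete. We use invariant flags in place of eigenvectors, as in the proofs that orbital varieties and the global nilpotent cone are isotropic \cite[\S3.3]{CG}, \cite{Gi}. We combine them with a sum of residues on a spectral curve, in the manner of \cite{KP}.

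Let $Z$ be a polydisc, and let $X$ be a holomorphic square matrix on $Z$ with constant characteristic polynomial. A \emph{frame} for $X$ is an invertible meromorphic matrix $g$, on a connected open subset of $Z$, such that $g^{-1}Xg$ is upper triangular. Frames exist on all of $Z$, because the eigenvalues of $X$ belong to the field of meromorphic functions. Define
\[
\Omega_X=\dd\Tr(X\,\dd g\,g^{-1}).
\]

\begin{lemma}\label{frames}
The meromorphic $2$-form $\Omega_X$ does not depend on the frame.
\end{lemma}
\begin{proof}
By the Bruhat decomposition over the field of meromorphic functions, two frames are related by $g'=gbwb'$, with $b,b'$ upper triangular and $w$ a constant permutation matrix. Both $gb$ and $gbw=g'b'^{-1}$ are frames, and they give the same $1$-form. It remains to compare $g$ with $gb$. The $1$-forms differ by $\Tr(g^{-1}Xg\,\dd b\,b^{-1})=\sum_j t_j\,\dd\log b_{jj}$, where the $t_j$ are the eigenvalues of $X$. These are constant, so the difference is closed.
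\end{proof}

Three properties follow at once.
\begin{enumerate}
\item[(a)] Adding a constant scalar to $X$ does not change $\Omega_X$.
\item[(b)] If $X=hX^0h^{-1}$ with $X^0$ constant, then $\Omega_X=\dd\Tr(X\,\dd h\,h^{-1})$.
\item[(c)] If $X$ is block triangular in a constant basis, then $\Omega_X$ is the sum of the forms of its diagonal blocks. To see this, use a block diagonal frame.
\end{enumerate}

\begin{proposition}\label{pencil}
Let $X_0,X_1$ be holomorphic matrices on $Z$. Assume that for every $z\in\CC$ the characteristic polynomial of $X_0+zX_1$ is constant on $Z$. Then $\Omega_{X_0+X_1}=\Omega_{X_0}+\Omega_{X_1}$.
\end{proposition}
\begin{proof}
Letting $z\to\infty$ shows that the characteristic polynomial of $X_1$ is constant too. Choose a compact connected Riemann surface $\Sigma$, with a finite map $z:\Sigma\to\mathbb{CP}^1$, over whose function field $\det(t-X_0-zX_1)$ splits. Then $X_0+zX_1$ has an invariant complete flag over the field of meromorphic functions on $Z\times\Sigma$.

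This flag is a meromorphic map from $Z\times \Sigma$ to a projective manifold, so its indeterminacy set has codimension at least two. Since $\Sigma$ is compact, that set projects onto a proper analytic subset of $Z$. After replacing $Z$ by a smaller polydisc, we may assume that the flag is holomorphic on $Z\times\Sigma$. By continuity it is invariant under $X_0+zX_1$ wherever $z$ is finite, and under $X_1$ at the poles of $z$.

Fix a point of $Z$ and two tangent vectors there, and let $f(p)$ be the value on them of $\Omega_{X_0+z(p)X_1}$. By Lemma \ref{frames}, we can compute $f$ with local holomorphic frames adapted to the flag. Hence $f$ is holomorphic where $z$ is finite. At the poles of $z$, the function $f/z$ is holomorphic and takes the value of $\Omega_{X_1}$. The differential $f\,\dd z/(z(z-1))$ has poles only over $1$, $0$ and $\infty$, and the sum of its residues is the value of
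\[
\deg(z)\,\bigl(\Omega_{X_0+X_1}-\Omega_{X_0}-\Omega_{X_1}\bigr).
\]
This sum is zero. The identity extends to the original polydisc by analytic continuation.
\end{proof}

\begin{proposition}\label{isotropic}
The form $\omega$ vanishes on every real analytic submanifold of $\PP$ on which all $H_k$ and $G_j$ are constant.
\end{proposition}
\begin{proof}
We may assume that the submanifold is connected, and by analyticity it is enough to work on some non-empty open subset of it. By Witt's theorem, independent pairs of vectors with a given Gram matrix form one $O(V)$-orbit. Also, only finitely many adjoint orbits in $\g$ have a given characteristic polynomial, and each is a locally closed submanifold. On a suitable open subset we can therefore write
\[
x_i=h_ix_i^0h_i^{-1},\qquad x_{i+1}=h_ix_{i+1}^0h_i^{-1},\qquad J=hJ^0h^{-1},
\]
where $x^0$ and $J^0$ are constant and $h_i,h$ are analytic maps to the spin group. We extend all these maps to a complex polydisc $Z$. We regard elements of $\Cl$ as matrices of size $r=2^{d+1}$, acting by left multiplication.

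\emph{Step 1.} The form $\theta_i=\dd h_i\,h_i^{-1}$ takes values in bivectors, and $\dd x_{i+1}=2\theta_i\cdot x_{i+1}$. By \eqref{cl}, $\tr(U_i\theta_i)=\frac12\ep_i\la x_i,\dd x_{i+1}\ra$. Property (b) now gives
\begin{equation}\label{step1}
\sum_i\Omega_{U_i}=2^d\omega .
\end{equation}

\emph{Step 2.} We replace the monodromy by a linear pencil, as in the duality of \cite{AHH}. Let $X_0$ and $X_1$ be $n\times n$ block matrices. The $(i,j)$ block of $X_0$ is $U_j$ for $j\ge i$, that of $X_1$ is $U_j$ for $j<i$, and all other blocks are zero. We claim that
\begin{equation}\label{det}
\det\bigl(z-1-\lambda(X_0+zX_1)\bigr)=(z-1)^{(n-1)r}\det\bigl(z-M_1(\lambda)\bigr).
\end{equation}
Apply the matrix on the left to $(\psi_1,\dots,\psi_n)$. Row $i+1$ minus row $i$ is $(z-1)(\psi_{i+1}-L_i\psi_i)$, and the first row is $z\psi_1-L_n\psi_n+\sum_{i<n}(\psi_{i+1}-L_i\psi_i)$. After removing the factors $z-1$, row operations leave the cyclic system with rows $z\psi_1-L_n\psi_n$ and $\psi_{i+1}-L_i\psi_i$. Its determinant is $\det(z-M_1)$, which proves \eqref{det}.

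The right side of \eqref{det} is determined by the $H_k$, so Proposition \ref{pencil} applies. By (c) we have $\Omega_{X_0}=\sum\Omega_{U_i}$ and $\Omega_{X_1}=0$. The image of $X_0+X_1$ lies in the constant subspace $\{(\psi,\dots,\psi)\}$, on which it acts as $\sum U_i=\sum\ep_ic_i-J$. Using (a), (b), (c) and \eqref{step1}, we get
\begin{equation}\label{step2}
2^d\omega=\Omega_{-J}=-2^{d+1}\,\dd\tr(J\,\dd h\,h^{-1}).
\end{equation}

\emph{Step 3.} The trace form of $\g$ on $V$ is $2\tr$. Hence (b) also gives $\Omega_{\hat J}=4\,\dd\tr(J\,\dd h\,h^{-1})$, and by \eqref{step2} it suffices to prove that $\Omega_{\hat J}=0$. Write $\hat J_j=Y_0+Y_1$, where $Y_1$ keeps only the last column. The diagonal of $\hat J_j$ is zero, so $Y_1$ is strictly triangular. The matrix $Y_0$ is block triangular with diagonal blocks $\hat J_{j-1}$ and $0$. Moreover,
\[
\det(t-Y_0-zY_1)=(1-z)\,t\,G_{j-1}(t)+z\,G_j(t)
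\]
is constant on $Z$. Proposition \ref{pencil} gives $\Omega_{\hat J_j}=\Omega_{\hat J_{j-1}}$. Since $\hat J_1=0$, we conclude that $\Omega_{\hat J}=0$.
\end{proof}

Step 3 amounts to the completeness of the Gelfand--Tsetlin system on every orbit, a result proved by other means in \cite{PY}.

\begin{theorem}\label{liouville}
For any $V$, $\kappa$, $n$ and labels $(\ep,c)$, every evolution map of $\PP(\ep,c)$ is Liouville integrable. That is, it preserves $\omega$, and the coefficients of the polynomials $H_k$ and $G_j$ are first integrals in involution. On a dense open subset of $\PP$, exactly $\frac12\operatorname{rank}\omega$ of them are independent, and their level sets are Lagrangian modulo $K$.
\end{theorem}
\begin{proof}
Only the last sentence remains to be proved. Consider the dense open set where $\omega$ and the family of integrals both have locally constant rank. Let $Y$ be a level manifold there, and let $D$ be the span of the Hamiltonian fields of the integrals. With $\perp$ denoting the $\omega$-orthogonal, we have $TY=D^\perp$, and so $TY^\perp=D+K$. Involutivity gives $TY^\perp\subset TY$, and Proposition \ref{isotropic} gives the opposite inclusion. Therefore $TY/K$ is Lagrangian in $T\PP/K$, and $Y$ has codimension $\frac12\operatorname{rank}\omega$.
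\end{proof}

\section{Compactness of the level sets}

From now on $\kappa=1$, and $\U$ denotes one of the following open semi-algebraic subsets of $\PP$.
\begin{enumerate}
\item[(I)] \emph{Strings.} $\U$ is the set of non-degenerate closed segmented strings in $\AdS_d$ with given signs $\ep$.
\item[(II)] \emph{Spherical polygons.} $V$ is Euclidean and $0<c_i<1$. Up to isometry, finitely many closed polygons with the given labels lie on a great circle. $\U$ is the set of polygons whose family $(H_k)$ differs from that of each of them.
\end{enumerate}
In case (II) all edges are shorter than $\pi/2$, so all flips are defined. In case (I) we first show that non-degeneracy can be read from the integrals.

\begin{lemma}\label{nilpotent}
A closed segmented string is non-degenerate if and only if neither $M_i(1)$ nor $M_i(-1)$ is nilpotent, that is, if and only if for each $\sigma=\pm1$ some $H_k(\sigma)$ is non-zero.
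\end{lemma}
\begin{proof}
Fix $\sigma$, and call an edge \emph{singular} if $\sigma\ep_i=-1$. On a non-singular edge from $x$ to $y$ we have $L_i(\sigma)=(x+y)x$. This element is invertible, and conjugation by it takes $x$ to $y$ and acts on tangent vectors by \eqref{transport}. On a singular edge $L_i(\sigma)=yp$, where $p=y-x$.

Number the singular edges consecutively. Let $p_j$ and $y_j$ be their vectors and endpoints, and let $g_j$ be the product of the factors between the $j$th one and the next. If the monodromy is based at the start of the first singular edge, its powers have the form
\[
g_Ny_Np_N\cdots g_1y_1p_1=\Gamma_N\,q_N\cdots q_1,\qquad \Gamma_j=g_jy_j\cdots g_1y_1,\quad q_j=\Gamma_{j-1}^{-1}p_j\Gamma_{j-1}.
\]
The $q_j$ are null vectors, and conjugation by $\Gamma_j$ takes the pair $(q_{j+1},q_j)$ to $(p_{j+1},-g_jp_jg_j^{-1})$. Here $g_jp_jg_j^{-1}$ is the transport of $p_j$ to the next singular edge.

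If this transport is proportional to $p_{j+1}$ for some $j$, then $q_{j+1}q_j=0$ and the monodromy is nilpotent. Otherwise $\la q_j,q_{j+1}\ra\ne0$ for all $j$. Since $qq'q=2\la q,q'\ra q$ for a null vector $q$, we then have
\[
q_N\cdots q_2q_1q_2\cdots q_N=\prod_{j<N}2\la q_j,q_{j+1}\ra\; q_N\ne0,
\]
and no power of the monodromy vanishes.
\end{proof}

In both cases, then, every evolution map is a diffeomorphism of $\U$.

\begin{proposition}\label{compact}
The common level sets of $J$ and all $H_k$ in $\U$ are compact.
\end{proposition}
\begin{proof}
In case (II) a level set is closed in $(S^d)^n$, by the definition of $\U$. In case (I), consider a sequence of strings in one level set. Since $J=\sum S_i$, we have $0<E(S_i)\le E(J)$, and the $S_i$ are bounded by Lemma \ref{positive}. In each string some two adjacent edges are not proportional, and for those $(S_{i-1},S_i)=\pm\la x_{i-1}-x_i,x_{i+1}-x_i\ra\neq0$. Since all $(S_i,S_j)$ are non-negative,
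\begin{equation}\label{mass}
(J,J)>0 .
\end{equation}

By \eqref{cl} we have $x_{i+1}=x_i-\ep_iS_i\cdot x_i$. Going around the polygon, we see that the Euclidean norms of all vertices are uniformly comparable. Suppose that they are unbounded. Along a subsequence, $x_i/|x_1|$ converges to a non-zero null vector $v_i$. The $S_i$ are bounded, so $v_i\wedge v_{i+1}=0$, and all $v_i$ are proportional to $v_1$. From $x_i\wedge S_i=0$ we get $v_1\wedge J=0$ in the limit. Then $J=v_1\wedge u$ for some $u$, and $(J,J)=-\la v_1,u\ra^2\le0$. This contradicts \eqref{mass}.

A subsequence therefore converges to a polygon in $\AdS_d$ with $\la x_i,x_{i+1}\ra=1$, with $E(S_i)\ge0$, and with the same $J$ and $H_k$. If $E(S_i)=0$, then $S_i=0$ and $x_{i+1}=x_i$. In that case $L_i(-\ep_i)=0$ and all $H_k(-\ep_i)$ vanish, which Lemma \ref{nilpotent} excludes on our level set. Hence the limit is a segmented string, and by the same lemma it is non-degenerate.
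\end{proof}

\section{The kernel of the pre-symplectic form}

Since $\omega$ can be degenerate, the Arnold--Liouville theorem does not control the motion along $K$. In this section we describe $K$ and find an invariant norm for it.

For $\sigma=\pm1$, let $\E^\sigma$ be the space of sequences $(w_i)_{i\in\Z}$, not necessarily periodic, such that
\begin{equation}\label{edge}
\la w_i,x_i\ra=0,\qquad w_{i+1}-\sigma\ep_iw_i=k_i(x_{i+1}+\sigma\ep_ix_i)\quad\text{for some } k_i\in\RR .
\end{equation}
Pairing this equation with $x_i$ and with $x_{i+1}$ gives
\begin{equation}\label{tangent}
\la w_{i+1},x_i\ra=k_i(c_i+\sigma\ep_i)=-\la w_i,x_{i+1}\ra .
\end{equation}
Pairing it with $w_{i+1}+\sigma\ep_iw_i$ then shows that $\la w_i,w_i\ra$ is independent of $i$. This defines a quadratic form on $\E^\sigma$, and the shift by $n$ is an isometry $R^\sigma$ of it. We denote by $K^\sigma$ the space of periodic solutions, that is, the fixed space of $R^\sigma$.

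\begin{proposition}\label{kernel}
We have $K=K^++K^-$. Each flip induces isometries of the spaces $\E^\sigma$ that intertwine the maps $R^\sigma$ and agree on $K^\sigma$ with the differential of the flip.
\end{proposition}
\begin{proof}
We have $\omega(\alpha,\xi)=\sum\la\alpha_i,\ep_i\xi_{i+1}-\ep_{i-1}\xi_{i-1}\ra$. By Lagrange multipliers, a tangent vector $\xi$ lies in $K$ if and only if there is a periodic sequence $\beta_i$ with
\begin{equation}\label{mult}
\ep_i\xi_{i+1}-\beta_ix_{i+1}\equiv\ep_{i-1}\xi_{i-1}+\beta_{i-1}x_{i-1}\pmod{x_i}.
\end{equation}
An element of $K^\sigma$ is tangent by \eqref{tangent}. It satisfies \eqref{mult} with $\beta_i=\ep_ik_i$, both sides being congruent to $\sigma w_i$.

Conversely, let $\xi\in K$, and let $\zeta_i$ be the projection to $x_i^\perp$ of either side of \eqref{mult}. With $\tau_i=\ep_i\la\xi_i,x_{i+1}\ra+\beta_ic_i$ we have
\[
\zeta_i=\ep_i\xi_{i+1}-\beta_ix_{i+1}+\tau_ix_i,\qquad \zeta_{i+1}=\ep_i\xi_i+\beta_ix_i-\tau_ix_{i+1}.
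\]
It follows that $w^\sigma=\xi+\sigma\zeta$ satisfies \eqref{edge} with $k_i=\ep_i\beta_i-\sigma \tau_i$. Thus $\xi=\frac12(w^++w^-)$ lies in $K^++K^-$.

Now consider the flip \eqref{flip}. Let $w_a,w,w_b$ be the values at $a,x,b$ of an element of $\E^\sigma$. Condition \eqref{edge} does not depend on the direction in which an edge is traversed. Exchanging $a$ and $b$ if necessary, we may assume that
\[
w_b-w=k(b+x),\qquad w+w_a=l(x-a).
\]
Differentiating \eqref{flip} gives the new value
\[
w'=-w-\gamma\rho(w_a+w_b)=-w-\gamma k(a+x')-\gamma l(x'-b).
\]
Using $x=\gamma(a+b)-x'$, we find
\[
w'-w_a=-\bigl(\gamma k+(\gamma-1)l\bigr)(x'+a),\qquad w_b+w'=\bigl((1+\gamma)k+\gamma l\bigr)(b-x').
\]
Also $\la w',x'\ra=-\gamma\bigl(\la w,v\ra+\la w_a+w_b,x\ra\bigr)=0$ by \eqref{tangent}. These are the conditions \eqref{edge} for the new polygon. We make this replacement at all indices congruent to $i$. The resulting map commutes with the shift by $n$, and the reverse flip gives its inverse. It is an isometry because the values at the other vertices do not change.
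\end{proof}

\begin{proposition}\label{definite}
Over $\U$, the spaces $\E^\sigma$ form analytic vector bundles on which the quadratic form is definite. Their rank is $d-2$ in case {\rm(I)} and $d$ in case {\rm(II)}. In particular, $\operatorname{rank}\omega\ge n(d-1)-2(d-2)$ at every non-degenerate string.
\end{proposition}
\begin{proof}
In case (II) we have $c_i+\sigma\ep_i\ne0$. Then $k_i$ is determined by \eqref{tangent}, and every $w_1\in x_1^\perp$ extends to a unique solution.

In case (I), condition \eqref{edge} on a non-singular edge is the transport \eqref{transport}. On a singular edge with vector $p$ it reads $w_{i+1}+w_i=k_ip$, and \eqref{tangent} forces $w_i$ and $w_{i+1}$ to be orthogonal to $p$. At the vertex $x_i$, let $p_i'$ and $p_i''$ be the vectors of the preceding and the following singular edges, transported to $x_i$. By non-degeneracy they span a Lorentzian plane. Its orthogonal complement $N_i$ in $x_i^\perp$ is negative definite of dimension $d-2$, and every solution has $w_i\in N_i$.

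Conversely, transport along a non-singular edge maps $N_i$ onto $N_{i+1}$. On a singular edge $\la p,p_{i+1}''\ra\ne0$, so for each $w_i\in N_i$ there is exactly one $k_i$ with $-w_i+k_ip\in N_{i+1}$. The same holds in the backward direction. Hence $w\mapsto w_1$ identifies $\E^\sigma$ with $N_1$.
\end{proof}

\section{Quasi-periodic motion}

\begin{theorem}\label{qp}
Let $\U$ be the space of non-degenerate closed segmented strings in $\AdS_d$ with given signs, or the space of spherical polygons in {\rm(II)}. Let $\Phi$ be an evolution map. Outside a closed nowhere dense semi-algebraic subset of $\U$, every orbit of $\Phi$ is quasi-periodic: its closure is a finite union of smooth tori, on each of which a power of $\Phi$ acts as a translation.
\end{theorem}
\begin{proof}
We may replace $\Phi$ by a power. Since $\U$ is semi-algebraic, it has finitely many components, and we may assume that $\Phi$ preserves each of them. Let $\U_0$ be one component.

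Choose finitely many functions $H_k(\mu)$, with $\mu\neq0,\pm1$, that determine all the others. For instance, take all $k\le2^{d+1}$ and $n2^{d+1}+1$ values of $\mu$. Let $\xi^1,\dots,\xi^N$ be the corresponding fields \eqref{field}, and let $\Psi$ be the map formed by these functions together with $J$.

Let $s$ be the maximal rank of $\Psi$ on $\U_0$. By the semi-algebraic Sard theorem, the image of the set where the rank is smaller than $s$ has dimension smaller than $s$. The preimage of its closure is then nowhere dense in $\U_0$. The set where $\dim K^+$ or $\dim K^-$ exceeds its minimum on $\U_0$ is also closed and nowhere dense, because $R^\pm$ are analytic. Both sets are semi-algebraic. We fix a polygon $x$ outside them.

The level set $F$ of $\Psi$ through $x$ in $\U_0$ is a manifold with $TF=\ker\dd\Psi$. It is compact by Proposition \ref{compact} and isotropic by Proposition \ref{isotropic}. At each $y\in F$, Theorem \ref{commute} therefore gives
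\[
T_yF\subset T_yF^\perp=\operatorname{span}(\xi^1,\dots,\xi^N)+\g\cdot y+K .
\]
The fields $\xi^j$ and the space $K$ are tangent to $F$. A vector $B\cdot y$ is tangent to $F$ exactly when $B$ lies in the centralizer $\g_J$ of $J$. Consequently the map
\begin{equation}\label{onto}
\RR^N\oplus\g_J\oplus K^+\oplus K^-\to T_yF,\qquad (t,B,w^+,w^-)\mapsto\sum_jt_j\xi^j+B\cdot y+w^++w^-
\end{equation}
is onto.

Let $F^\circ$ be the open $\Phi$-invariant subset of $F$ where both $K^\pm$ have minimal dimension. Over $F^\circ$ they are smooth vector bundles. Give $\RR^N\oplus\g_J$ a fixed Euclidean norm, and give $K^\pm$ the norms $|\la w_i,w_i\ra|^{1/2}$ provided by Proposition \ref{definite}. The quotient norm under \eqref{onto} is a smooth Riemannian metric on $F^\circ$. The map $\Phi$ preserves the fields $\xi^j$ by Theorem \ref{commute}, it commutes with $O(V)$, and it is isometric on $K^\pm$ by Proposition \ref{kernel}. Hence $\Phi$ is an isometry of $F^\circ$.

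Let $O$ be the closure of the orbit of $x$ in the compact manifold $F$. The characteristic polynomials of $R^\pm$ are constant on the orbit by Proposition \ref{kernel}, and so they are constant on $O$. Each $R^\sigma$ is an isometry of a definite form, so $\dim K^\sigma$ is the multiplicity of the root $1$. It follows that $O\subset F^\circ$. Being compact, $O$ meets finitely many components of $F^\circ$. After passing to a further power, $\Phi$ preserves the component that contains $x$.

The isometries of a connected Riemannian manifold, complete or not, form a Lie group that acts properly (the theorems of van Dantzig--van der Waerden and Myers--Steenrod, see \cite[Ch.~I, \S4 and Ch.~VI, \S3]{KN}). Since the orbit of $x$ is relatively compact, the closure of the group generated by $\Phi$ is a compact abelian Lie group. The closure of the orbit is an orbit of this group, and hence a finite union of tori. A power of $\Phi$ lies in the identity component of the group and acts on these tori by translations.
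\end{proof}

\end{document}
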